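# Sharp thresholds for exact community recovery under differential privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the privacy budget needed for exact recovery in the general stochastic block model with logarithmic degrees. Under $(\varepsilon,\delta)$-edge privacy we find an explicit critical budget $\varepsilon^*$. Below it every algorithm fails with high probability, and above it a polynomial-time algorithm succeeds. Under pure node privacy the optimal success probability is $\exp(-(k-1)ne^{-\varepsilon})+o(1)$, so the threshold is $\varepsilon=\log n$, with a window of constant width.

## 1. The problem and the results

Fix $k\ge2$, a probability vector $\pi$ on $[k]$ and a symmetric $k\times k$ matrix $Q$. Both have positive entries and are known. Put $L=\log n$ and $V=[n]$. The labels $\sigma_v$ are i.i.d. with law $\pi$. Given the labels, each pair $uv$ is independently an edge with probability $Q_{\sigma_u\sigma_v}L/n$. An algorithm sees the adjacency matrix $A$, and it *succeeds* if it outputs the partition $\Pi(\sigma)$ of $V$ into label classes.

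An algorithm $\mathcal M$ is *$(\varepsilon,\delta)$-edge-private* if
$$\Pr(\mathcal M(A)\in O)\le e^\varepsilon\Pr(\mathcal M(A')\in O)+\delta$$
for all sets $O$ and all graphs $A,A'$ differing in one edge. It is *$\varepsilon$-node-private* if this holds with $\delta=0$ whenever $A,A'$ differ only in edges at one vertex.

Let $\mu_i=(\pi_lQ_{il})_{l\in[k]}$, and define
$$I_i(x)=\sum_l\Big(x_l\log\frac{x_l}{\mu_{il}}-x_l+\mu_{il}\Big),\qquad K_i=\{x\in\mathbb R_{\ge0}^k:I_i(x)\le1\}.$$
Abbe and Sandon [1] settled the problem without privacy. Exact recovery is possible if all Chernoff–Hellinger divergences $\min_x\max(I_i(x),I_j(x))$, $i\ne j$, exceed 1. It is impossible if one of them is below 1. We therefore assume throughout that
$$K_1,\dots,K_k\text{ are pairwise disjoint.}\tag{CH}$$

### Previous results

*Edge privacy.* Seif, Nguyen, Vullikanti and Tandon [2] raised the problem of finding the private recovery threshold. For two symmetric communities with $Q_{11}=Q_{22}=a>b=Q_{12}$ and $\delta=n^{-\gamma}$, their exponential-time stability mechanism succeeds if
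$$(\sqrt a-\sqrt b)^2>2+(\gamma+1)/\varepsilon.\tag{1}$$
They also analysed exponential-time samplers with $\delta=0$. Chen et al. [3] gave a polynomial-time algorithm with $\delta>0$, and a lower bound for $\delta=0$ that is tight up to a constant factor. Nguyen and Vullikanti [4] improved the constants attainable in polynomial time. Cohen-Addad et al. [5] obtained near-linear time at degrees of order $\log^{3/2}n$. To my knowledge, no sharp threshold was known, even for two symmetric communities and unlimited computation.

*Node privacy.* Klopp and Zadik [6] proved that $\varepsilon\ge C\log n$ suffices when the signal is a sufficiently large multiple of $\log n$. Marchis et al. [7] reached this order of $\varepsilon$ with running time polynomial with high probability. The lower bound in [6] on the failure probability is $1/(1+e^{2\varepsilon})$, which only forces $\varepsilon\to\infty$. Section 5 of [6] asks for the precise threshold, and whether it is of order $\log n$.

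### New results

For $\gamma\in(0,\infty]$ define
$$\boxed{\ \varepsilon^*(\gamma)=\max_{i\ne j}\ \max_{x\in K_i,\ y\in K_j}\frac{\min\{\gamma,\,1-I_i(x)\}}{\|x-y\|_1}\ }$$

**Theorem 1.** Assume (CH). Fix $\varepsilon>0$ and $\gamma\in(0,\infty]$, and let $\delta=n^{-\gamma}$, where $n^{-\infty}=0$.

(a) If $\varepsilon<\varepsilon^*(\gamma)$, every $(\varepsilon,\delta)$-edge-private algorithm succeeds with probability $o(1)$.

(b) If $\varepsilon>\varepsilon^*(\gamma)$, some $(\varepsilon,\delta)$-edge-private algorithm succeeds with probability $1-o(1)$ and runs in polynomial time on every input.

Since $I_i\ge0$, the threshold is the same for all $\gamma\ge1$. Thus allowing $\delta\le1/n$ gains nothing over pure privacy.

**Corollary 2.** Let $\pi$ be uniform, $Q_{ii}=a$, and $Q_{ij}=b<a$ for $i\neq j$, with $(\sqrt a-\sqrt b)^2>k$. Put
$$\psi(t)=\frac{a(1-e^{-t})+b(1-e^t)}k,\qquad m=\max_{t>0}\frac{\psi(t)-1}t.$$
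For $\gamma\ge1$, the threshold $\varepsilon^*$ is the smallest positive root of $\psi(\varepsilon)+m\varepsilon=1$. It is always less than $\frac12\log(a/b)$.

For example, $k=2$, $a=16$, $b=4$ gives $\varepsilon^*\approx0.143$, even with $\delta=0$. Condition (1) with $\delta=n^{-2}$ requires $\varepsilon>1.5$.

**Theorem 3.** Assume (CH). Uniformly in $\varepsilon\ge 0$, the largest success probability of an $\varepsilon$-node-private algorithm is
$$\exp\big(-(k-1)ne^{-\varepsilon}\big)+o(1).$$
In particular, exact recovery is possible if and only if $\varepsilon-\log n\to\infty$.

This answers the question of [6] for the present model. The converse uses nothing about the edge probabilities. It therefore also applies to the minimax classes of [6] with fixed $k$ and fixed balance parameter greater than 1. We do not treat growing $k$ or the boundary case $\varepsilon=\varepsilon^*$.

### Method

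We start from the key idea of Wang's work on hypergraph block models [8], which builds on [1, 9]. The threshold of a restricted class of algorithms is governed by the large deviations of a weighted edge count at one vertex, whose neighbours' labels are supplied by a genie. One chooses the weights to optimise the exponent, and replaces the genie by a rough estimate followed by local refinement. Here privacy restricts the weights to $[-\varepsilon,\varepsilon]$ (Lemma 4). The weights define a convex set of typical graphs for each labeling.

We score a labeling by the distance from $A$ to its typical set, as in inverse-sensitivity mechanisms [10, 11]. Normalising exponential weights would cost a factor 2 in $\varepsilon$. We leave them unnormalised and give the remaining mass to a failure symbol $\bot$, as in propose-test-release [12]. One rejection step from a non-private proposal then samples this distribution.

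## 2. Preliminaries

Constants $c,C>0$ depend only on the fixed parameters, and $n$ is large. "Whp" means with probability $1-o(1)$.

A labeling is *balanced* if each class size is within $n^{2/3}$ of $\pi_in$. The true labeling is balanced whp. Let $h$ denote Hamming distance, let $q=\max Q_{ij}$, and let $P_\sigma=(Q_{\sigma_u\sigma_v}L/n)_{u,v\in V}$.

The operator, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. We write $|X|_1=\sum_{u,v}|X_{uv}|$ and $X(U,W)=\sum_{u\in U,w\in W}X_{uw}$. The *profile* of a vertex $v$ is
$$z_v(X,\sigma)=\frac1L\big(X(v,\sigma^{-1}(l))\big)_{l\in[k]}.$$

Let $Z_l\sim\mathrm{Bin}((\pi_l+o(1))n,\,Q_{il}L/n)$ be independent. Stirling's formula gives
$$\Pr(Z=Lx)=n^{-I_i(x)+o(1)},\tag{2}$$
uniformly for $x$ in a bounded set with $Lx\in\mathbb Z_{\ge0}^k$.

We also use Theorem 5.2 of Lei and Rinaldo [13]. If a graph has independent edges with probabilities at most $d/n$, where $d\ge c\log n$, then $\|A-\mathbb EA\|\le C(c)\sqrt d$ with probability at least $1-1/n$. We may therefore fix $C_0$ so that, given any $\sigma$, whp
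$$\|A-P_\sigma\|\le C_0\sqrt L.\tag{3}$$

## 3. Proof of Theorem 1(a)

Choose $i\ne j$, $x\in K_i$ and $y\in K_j$ with
$$\varepsilon\|x-y\|_1<\min\{\gamma,1-I_i(x)\}.\tag{4}$$
Moving $y$ slightly towards $\mu_j$, we may assume $I_j(y)<1$. Put $x'=\lfloor Lx\rfloor$, $y'=\lfloor Ly\rfloor$ and $r=\|x'-y'\|_1$. Let $\mathcal S$ be the event that $\mathcal M$ succeeds.

For a vertex $v$, let $\mathcal G_v$ consist of the labels and edges within $V\setminus\{v\}$. Let $\mathcal B_v$ be the event that the class sizes in $V\setminus\{v\}$ are within $n^{2/3}$ of the values $\pi_ln$. Define
$$\mathcal E_v=\mathcal B_v\cap\{\sigma_v=i,\ Lz_v(A,\sigma)=x'\},\qquad \mathcal F_v=\mathcal B_v\cap\{\sigma_v=j,\ Lz_v(A,\sigma)=y'\}.$$
Let $\sigma^v$ be $\sigma$ with the label of $v$ set to $j$.

Fix $\mathcal G_v$ satisfying $\mathcal B_v$. Given either $\mathcal E_v$ or $\mathcal F_v$, the neighbours of $v$ in each class form a uniform subset of prescribed size. Coupling these subsets to be nested makes the two graphs differ in exactly $r$ edges. Applying the privacy inequality $r$ times gives
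$$\Pr(\mathcal S\mid\mathcal G_v,\mathcal F_v)\le e^{\varepsilon r}\big[\Pr(\mathcal M(A)=\Pi(\sigma^v)\mid\mathcal G_v,\mathcal E_v)+r\delta\big].$$
By (2), the conditional probabilities of $\mathcal E_v$ and $\mathcal F_v$ given $\mathcal G_v$ are $n^{-I_i(x)+o(1)}$ and $n^{-I_j(y)+o(1)}$. Hence
$$\Pr(\mathcal S\cap\mathcal F_v)\le n^{-I_j(y)+o(1)}e^{\varepsilon r}\big[n^{I_i(x)}\Pr(\mathcal E_v,\ \mathcal M(A)=\Pi(\sigma^v))+\delta\big].$$
The events on the right are disjoint for different $v$, because the corresponding partitions differ. Let $J=\sum_v\mathbf 1_{\mathcal F_v}$. Summing over $v$ and using (4),
$$\mathbb E[J\mathbf 1_{\mathcal S}]\le n^{1-I_j(y)+o(1)}e^{\varepsilon r}\big(n^{I_i(x)-1}+\delta\big)\le n^{1-I_j(y)-c}.\tag{5}$$

To bound $J$ from below we use the decoupling of [14, 8]. Condition on a labeling for which every $\mathcal B_v$ holds, which is the case whp. Fix $U\subset\sigma^{-1}(j)$ of size $\lfloor n/L^2\rfloor$.

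Count the vertices of $U$ whose numbers of neighbours in the classes of $V\setminus U$ equal $y'$. By (2), this count is binomial with mean $n^{1-I_j(y)+o(1)}\to\infty$. Independently of those edges, each counted vertex has a neighbour in $U$ with probability $O(1/L)$. By Markov's inequality, whp at least half of the counted vertices have none, and these satisfy $\mathcal F_v$.

Thus $J\ge n^{1-I_j(y)-c/2}$ whp. Now (5) gives $\Pr(\mathcal S)\le n^{-c/2}+o(1)$. ∎

## 4. Weights and typical sets

Fix $\gamma$ and $\varepsilon_0>\varepsilon^*(\gamma)$. Let $\Gamma$ be the group of permutations of $[k]$ that preserve $\pi$ and $Q$. It acts on labelings and on the coordinates of $\mathbb R^k$. The orbit $[\sigma]=\Gamma\sigma$ determines $\Pi(\sigma)$, so our algorithms will output orbits.

**Lemma 4.** There are $\kappa>0$ and affine functions $\ell_{ij}$ on $\mathbb R^k$, for $i\ne j$, with $\|\nabla\ell_{ij}\|_\infty\le\varepsilon_0$ and the following properties. With $K_i^+=\{I_i\le1+\kappa\}$,
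$$\ell_{ij}\le0\ \text{ on }K_j^+,\qquad \ell_{ij}\ge\min\{\gamma,1-I_i\}+2\kappa\ge\kappa\ \text{ on }K_i^+.$$
Moreover $\ell_{g(i)g(j)}(gx)=\ell_{ij}(x)$ for $g\in\Gamma$.

*Proof.* The continuous function $\varepsilon_0\|x-y\|_1-\min\{\gamma,1-I_i(x)\}$ is positive on $K_i\times K_j$. By compactness it is at least $2\kappa$ on $K_i^+\times K_j^+$ when $\kappa$ is small. It equals
$$\max_{\|\lambda\|_\infty\le\varepsilon_0}\big[\langle\lambda,x-y\rangle-\min\{\gamma,1-I_i(x)\}\big].$$
The bracket is convex in $(x,y)$ and affine in $\lambda$. By the minimax theorem, a single $\lambda$ makes it at least $2\kappa$ on all of $K_i^+\times K_j^+$. Take $\ell_{ij}(x)=\langle\lambda,x\rangle-\max_{y\in K_j^+}\langle\lambda,y\rangle$. Averaging the family over $\Gamma$ preserves the inequalities and gives the last property. ∎

Put $\theta=\kappa/(4\varepsilon_0)$ and
$$D_i=\{x\in\mathbb R^k:\ \ell_{ij}(x)\ge\kappa\text{ and }\ell_{ji}(x)\le0\text{ for all }j\ne i\}\supset K_i^+.$$
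Any two of the sets $D_i$ are at $\ell_1$-distance at least $4\theta$.

For balanced $\sigma$, let $S_\sigma$ be the set of symmetric $X\in[0,1]^{V\times V}$ with zero diagonal such that

- **(S1)** $\|X-P_\sigma\|\le C_0\sqrt L$;
- **(S2)** $z_v(X,\sigma)\in D_{\sigma_v}$ for all $v$;
- **(S3)** $\displaystyle\sum_v\sum_{j\ne\sigma_v}\big(n^{-\ell_{\sigma_vj}(z_v(X,\sigma))}-n^{-\gamma-2\kappa}\big)_+\le n^{-\kappa}$.

This set is compact and convex, and it depends only on $[\sigma]$.

**Lemma 5.** Given any balanced $\sigma$, whp $A\in S_\sigma$. Also, $S_\sigma$ contains every symmetric zero-diagonal matrix whose off-diagonal entries are within $n^{-2}$ of those of $P_\sigma$.

*Proof.* Condition (S1) is (3). By Chernoff's bound, whp all degrees are $O(L)$, which leaves $O(L^k)$ possible profiles. By (2) and a union bound, whp $z_v(A,\sigma)\in K^+_{\sigma_v}$ for all $v$. This gives (S2).

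For $x\in K_i^+$, Lemma 4 gives
$$\big(n^{-\ell_{ij}(x)}-n^{-\gamma-2\kappa}\big)_+\le n^{I_i(x)-1-2\kappa}.$$
By (2), the terms of (S3) with $z_v\in K_{\sigma_v}^+$ therefore have total expectation at most $n^{-2\kappa+o(1)}$. Markov's inequality gives (S3).

For the matrices in the second claim, every profile is $\mu_{\sigma_v}+o(1)$. So (S1) and (S2) are immediate, and the same display gives (S3). ∎

We need two deterministic facts.

**Lemma 6.** There is $\beta>0$ such that, if $X\in S_\sigma$ and $|U|\le\beta n$, then at most $C|U|/L$ vertices $v$ have $X(v,U)\ge\theta L/4$.

*Proof.* Take $\beta=\theta/(8q)$. The entries of $P_\sigma\mathbf 1_U$ are at most $\theta L/8$, while $\|(X-P_\sigma)\mathbf 1_U\|_2^2\le C_0^2L|U|$. ∎

**Lemma 7.** If $\sigma$ and $\tau$ have class proportions $\pi+o(1)$ and $\|P_\sigma-P_\tau\|_F=o(L)$, then $\min_{g\in\Gamma}h(g\sigma,\tau)=o(n)$.

*Proof.* Let $\omega$ be any subsequential limit of the matrix $(|\sigma^{-1}(i)\cap\tau^{-1}(a)|/n)_{i,a}$. Both its marginals are $\pi$, and
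$$\sum_{i,a,j,b}\omega_{ia}\omega_{jb}(Q_{ij}-Q_{ab})^2=0.$$
Suppose $\omega_{ia},\omega_{i'a}>0$. For each $j$ choose $b$ with $\omega_{jb}>0$. Then $Q_{ij}=Q_{ab}=Q_{i'j}$. The rows of $Q$ are distinct by (CH), so $i=i'$. Thus $\omega$ is supported on a permutation, and this permutation preserves $\pi$ and $Q$. ∎

Define the *refinement* $\Psi_A(\tau)$ by giving each $v$ the label $i$ for which $D_i$ is nearest in $\ell_1$ to $z_v(A,\tau)$. For $X\in S_\sigma$, the separation of the $D_i$ shows that
$$\|z_v(A,\tau)-z_v(X,\sigma)\|_1\le\theta\ \Longrightarrow\ \Psi_A(\tau)_v=\sigma_v.\tag{6}$$
If $T=\{u:\tau_u\ne\sigma_u\}$, then comparing both profiles with $z_v(X,\tau)$ gives
$$L\|z_v(A,\tau)-z_v(X,\sigma)\|_1\le\sum_u|A_{vu}-X_{vu}|+2X(v,T).\tag{7}$$

## 5. A robust non-private decoder

For balanced $\sigma$ define the score
$$s(A,\sigma)=\min_{X\in S_\sigma}\tfrac12|A-X|_1.$$
It changes by at most 1 when one edge changes. In this section $A$ is an arbitrary graph. The decoder is deterministic and has four steps.

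1. Minimise $|A-Y-N|_1$, to within additive error 1, over symmetric $Y,N$ with $\max|Y_{uv}|\le qL/n$, $\|Y\|_*\le kqL$ and $\|N\|\le C_0\sqrt L$. Put $E=A-Y-N$.
2. For each $(v_1,\dots,v_k)\in V^k$, label each $u$ by the $i$ for which row $v_i$ of $Y$ is nearest to row $u$ in Euclidean distance. Among these $n^k$ labelings $\tau'$, let $\tau^0$ minimise $\|Y-P_{\tau'}\|_F/L+\sum_i\big||\tau'^{-1}(i)|/n-\pi_i\big|$.
3. Apply $\Psi_A$ to $\tau^0$ a total of $\lceil L\rceil$ times, and call the result $\tau$.
4. For $j\ne\tau_v$ put $f_v(j)=\ell_{\tau_vj}(z_v(A,\tau))$. Let
$$H=\Big\{v:\ \sum_u|E_{vu}|>\sqrt L\ \text{ or }\ \min_{j\neq\tau_v}f_v(j)<\kappa/2\Big\}.$$
For $v\notin H$ and $j\ne\tau_v$ put $p_v(j)=n^{-f_v(j)}\mathbf 1\{f_v(j)\le\gamma+\kappa\}$.

Let $R=2\log k/\varepsilon_0$.

**Proposition 8.** Every balanced orbit with score $s\le Rn$ has a representative $\sigma$ such that, with $T=\{v:\sigma_v\ne\tau_v\}$:

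(a) $|T|\le Cs/L$;

(b) $|H|\le C(1+s)/\sqrt L$;

(c) $\sum_{v\notin H}\sum_{j\ne\tau_v}p_v(j)\le C(1+s)n^{-\kappa/2}$;

(d) $L\sum_{v\in T\setminus H}f_v(\sigma_v)\le\varepsilon_0s+Cs/\sqrt L$.

*Proof.* Let $X\in S_\sigma$ attain the score. The pair $(P_\sigma,X-P_\sigma)$ is feasible in Step 1, so $|E|_1\le2s+1$.

*The initial estimate.* Write
$$\Delta=Y-P_\sigma=(X-P_\sigma-N)+(A-X-E).$$
Taking the inner product with $\Delta$,
$$\|\Delta\|_F^2\le2C_0\sqrt L\cdot2kqL+(4s+1)\cdot2qL/n=O(L^{3/2}).$$
Rows of $P_\sigma$ with different labels are at distance at least $cL/\sqrt n$. All but $O(n/\sqrt L)$ rows of $\Delta$ have norm at most $cL/(5\sqrt n)$. Choose each $v_i$ among these rows, with $\sigma_{v_i}=i$. The resulting candidate in Step 2 has $O(n/\sqrt L)$ errors, so its objective is $o(1)$.

Hence $\tau^0$ has objective $o(1)$. By Lemma 7 we may choose the representative $\sigma$ so that $h(\sigma,\tau^0)\le\beta n$.

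(a) Suppose $h(\sigma,\tau')\le\beta n$. By (7) and Lemma 6,
$$\#\{v:\|z_v(A,\tau')-z_v(X,\sigma)\|_1>\theta\}\le C\big(s+h(\sigma,\tau')\big)/L.\tag{8}$$
By (6), the right side also bounds $h(\sigma,\Psi_A(\tau'))$. So all iterates stay within distance $\beta n$ of $\sigma$, and $|T|\le2Cs/L+n4^{-L}$. The last term is below $1/2$ and $|T|$ is an integer, so $|T|\le4Cs/L$.

(b) Call $v$ *disturbed* if $v\in T$ or $\|z_v(A,\tau)-z_v(X,\sigma)\|_1>\theta$. By (a) and (8), at most $Cs/L$ vertices are disturbed. An undisturbed $v$ satisfies
$$|f_v(j)-\ell_{\sigma_vj}(z_v(X,\sigma))|\le\kappa/4,\tag{9}$$
so $f_v(j)\ge3\kappa/4$. Therefore $|H|\le(2s+1)/\sqrt L+Cs/L$.

(c) A disturbed vertex outside $H$ contributes at most $kn^{-\kappa/2}$. Suppose $v$ is undisturbed and $p_v(j)>0$. By (9), $\ell:=\ell_{\sigma_vj}(z_v(X,\sigma))\le\gamma+5\kappa/4$, and so
$$p_v(j)\le n^{\kappa/4}n^{-\ell}\le2n^{\kappa/4}\big(n^{-\ell}-n^{-\gamma-2\kappa}\big)_+.$$
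By (S3), these terms sum to at most $2n^{-3\kappa/4}$.

(d) For $v\in T$, (S2) gives $\ell_{\tau_v\sigma_v}(z_v(X,\sigma))\le0$. The labelings $\sigma$ and $\tau$ agree outside $T$, so
$$Lf_v(\sigma_v)\le\varepsilon_0\Big[\sum_{u\notin T}|A_{vu}-X_{vu}|+A(v,T)+X(v,T)\Big].$$
Sum over $v\in T\setminus H$. The first terms in the brackets total at most $s$, because each unordered pair occurs at most once.

Put $t=|T|$, which is $O(n/L)$ by (a). By (S1),
$$X(T,T)\le t^2qL/n+C_0t\sqrt L.$$
By $A=Y+N+E$ and the definition of $H$,
$$A(T\setminus H,T)\le t^2qL/n+C_0t\sqrt L+t\sqrt L.$$
Both bounds are $O(t\sqrt L)=O(s/\sqrt L)$. ∎

## 6. Proof of Theorem 1(b)

Fix $\varepsilon^*(\gamma)<\varepsilon_0<\varepsilon_1<\varepsilon$, and put $c_1=(\varepsilon_1-\varepsilon_0)/2$. By Proposition 8(a), there is $c_0\in(0,\min(1,\theta)]$ such that $s(A,\sigma)<c_0L$ forces $T=\emptyset$, and hence $[\sigma]=[\tau]$.

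### Admissible orbits

Define $r_v(A,\sigma)=\max_{i\ne\sigma_v}\ell_{i\sigma_v}(z_v(A,\sigma))$. For every $X\in S_\sigma$, (S2) gives
$$Lr_v(A,\sigma)\le\varepsilon_0\sum_u|A_{vu}-X_{vu}|.\tag{10}$$
If $\gamma=\infty$, call every balanced orbit *admissible*. If $\gamma<\infty$, put $M=1+(\gamma+1)/c_1$, and call a balanced orbit *admissible for $A$* when
$$s(A,\sigma)\le ML\qquad\text{and}\qquad\max_vr_v(A,\sigma)\le\gamma+\kappa/2.$$
By (10), an orbit with score below $c_0L$ is always admissible.

If $\gamma<\infty$ and $[\sigma]$ is admissible, then $|T|=O(1)$. So for $v\in T$,
$$f_v(\sigma_v)\le r_v(A,\sigma)+O(1/L)\le\gamma+\kappa.\tag{11}$$
Consequently, for every $\gamma$, admissible orbits with $s\le Rn$ have $p_v(\sigma_v)=n^{-f_v(\sigma_v)}$ on $T\setminus H$.

### The proposal

With probability $1/L$, draw a uniform labeling. Otherwise draw the labels independently as follows. A vertex in $H$ gets a uniform label. A vertex $v\notin H$ gets label $j\ne\tau_v$ with probability $p_v(j)\le n^{-\kappa/2}$, and gets $\tau_v$ otherwise. Let $\nu_A$ be the law of the resulting orbit.

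For every admissible orbit with score $s$,
$$-\log\nu_A([\sigma])\le\varepsilon_0s\,\mathbf 1\{s\ge c_0L\}+C(1+s)/\sqrt L.\tag{12}$$
Indeed, if $s>Rn$ then $\nu_A([\sigma])\ge k^{-n}/L\ge e^{-\varepsilon_0s}$. If $s\le Rn$, then
$$\nu_A([\sigma])\ge(1-1/L)\,k^{-|H|}\exp\Big(-2\sum_{v,j}p_v(j)\Big)\prod_{v\in T\setminus H}n^{-f_v(\sigma_v)}.$$
Now apply Proposition 8, noting that the product is empty when $s<c_0L$.

### The mechanism

Put $\alpha=L^{-1/4}$, $\rho=L^{-1/8}$ and $\varphi(s)=\alpha s+\varepsilon_1(s-\sqrt L)_+$. Define
$$w_A([\sigma])=(1-\rho)\,e^{-\varphi(s(A,\sigma))}$$
for admissible orbits, and $w_A=0$ for all other orbits. Since $C(1+s)/\sqrt L\le\rho/2+\alpha s$, inequality (12) yields
$$w_A\le\nu_A\ \text{ always},\qquad w_A([\sigma])\le e^{-c_1s}\nu_A([\sigma])\ \text{ if }s\ge c_0L.\tag{13}$$

> **Algorithm.** Draw $[\sigma]$ from $\nu_A$. Output it with probability $w_A([\sigma])/\nu_A([\sigma])$. Otherwise output $\bot$.

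Each orbit is output with probability exactly $w_A([\sigma])$. The non-private proposal has no effect on the output law.

**Accuracy.** By Lemma 5, the true orbit has score 0 whp. It is then output with probability $1-\rho\to1$.

**Privacy.** Let $A$ and $A'$ differ in one edge. The possible outputs on input $A$ are of three kinds.

*(i) Orbits admissible for both graphs.* The function $\varphi$ is $(\alpha+\varepsilon_1)$-Lipschitz, so $w_A\le e^{\alpha+\varepsilon_1}w_{A'}\le e^\varepsilon w_{A'}$.

*(ii) The symbol $\bot$.* Let $Z(A)=\sum_{[\sigma]}w_A([\sigma])$ and $s_{\min}(A)=\min_\sigma s(A,\sigma)$. At most one orbit has score below $c_0L$, and such an orbit is admissible. By (13), the others have total weight at most $n^{-c_0c_1}$. Whether or not $s_{\min}(A)<c_0L$, it follows that
$$Z(A)=(1-\rho)e^{-\varphi(s_{\min}(A))}+O(n^{-c_0c_1}).$$
The function $e^{-\varphi}$ is $\alpha$-Lipschitz. This is clear on $[0,\sqrt L]$, and beyond that its slope has size at most $(\alpha+\varepsilon_1)e^{-L^{1/4}}\le\alpha$. Also $s_{\min}$ changes by at most 1.

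Therefore $|Z(A)-Z(A')|\le2\alpha$, while $1-Z(A')\ge\rho/2$. The ratio of the two probabilities of $\bot$ is at most $1+4\alpha/\rho\le e^\varepsilon$.

*(iii) Orbits admissible for $A$ but not for $A'$.* These exist only when $\gamma<\infty$. We show that their total weight is at most $\delta$. Such an orbit satisfies either $s(A,\sigma)>ML-1$, or
$$r_{u_0}(A,\sigma)>\gamma+\kappa/2-\varepsilon_0/L$$
for an endpoint $u_0$ of the changed edge. By (13), orbits of the first type have total weight at most $e^{-c_1(ML-1)}\le n^{-\gamma-1}$.

For the second type, fix $u_0$ and use the representative from Proposition 8. Sum (10) over $U=(T\setminus H)\cup\{u_0\}$, with $X$ attaining the score. Since $|U|=O(1)$, only $O(1)$ pairs are counted twice. Hence
$$L\sum_{v\in U}r_v(A,\sigma)\le\varepsilon_0s+O(1).$$
Together with (11), this gives
$$w_A([\sigma])\le e^{\varepsilon_1\sqrt L-\varepsilon_0s}\le n^{-\gamma-\kappa/2+o(1)}\prod_{v\in T\setminus(H\cup\{u_0\})}p_v(\sigma_v).$$
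The sum of the last product over all labelings is at most $k^{|H|+1}\exp(\sum_{v,j}p_v(j))$. If any admissible orbit exists, this is $n^{o(1)}$, by Proposition 8(b,c) with $s\le ML$.

The total weight in case (iii) is thus at most $n^{-\gamma-1}+2n^{-\gamma-\kappa/2+o(1)}\le\delta$. The three cases together prove $(\varepsilon,\delta)$-privacy.

**Running time.** The algorithm runs the decoder, evaluates $\nu_A$ on one orbit (at most $k!$ labelings), and computes one score. Step 1 and the score are convex minimisations over polynomially bounded convex sets with polynomial-time weak separation oracles. Each set contains a known ball of inverse-polynomial radius. For Step 1 the ball is centred at the origin, and for the score it is given by Lemma 5. The ellipsoid method [15] solves such problems deterministically to additive error $1/n$ in polynomial time.

Finite precision is harmless. Compute the score from a canonical representative of the orbit. Round the proposal's coordinate probabilities to dyadic numbers with relative error $n^{-2}$, and the mixing and acceptance probabilities with relative error $1/n$. All nonzero probabilities are at least $e^{-\mathrm{poly}(n)}$, so polynomially many bits suffice. The argument above tolerates errors $O(1/n)$ in scores and threshold tests, and factors $1+O(1/n)$ in $w_A$. For the finitely many $n$ too small for our estimates, output $\bot$. ∎

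## 7. Proof of Theorem 3

The optimal success probability is nondecreasing in $\varepsilon$, and $\xi\mapsto\exp(-(k-1)e^{-\xi})$ is a continuous distribution function. It therefore suffices to prove convergence at $\varepsilon=L+\xi$ for each fixed $\xi\in\mathbb R$.

### Converse

Let $\mathrm{su}(\sigma')$ be the success probability given the labeling $\sigma'$, and let $\pi(\sigma)=\prod_v\pi_{\sigma_v}$. The graphs generated by $\sigma$ and $\sigma'$ can be coupled to agree away from the vertices where the labels differ. Node privacy then gives
$$\Pr(\mathcal M(A)=\Pi(\sigma')\mid\sigma)\ge e^{-\varepsilon h(\sigma,\sigma')}\,\mathrm{su}(\sigma').$$
The balanced labelings within distance $\sqrt n$ of a given $\sigma$ induce distinct partitions. Summing over them and averaging over $\sigma$ gives
$$1\ge\sum_{\sigma'\text{ balanced}}\pi(\sigma')\,\mathrm{su}(\sigma')\sum_{\sigma:\ h(\sigma,\sigma')\le\sqrt n}\frac{\pi(\sigma)}{\pi(\sigma')}e^{-\varepsilon h(\sigma,\sigma')}.$$
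Without the restriction on $h$, the inner sum equals
$$\prod_v\Big(1+e^{-\varepsilon}\frac{1-\pi_{\sigma'_v}}{\pi_{\sigma'_v}}\Big)=\exp\big((k-1)e^{-\xi}\big)+o(1),$$
uniformly over balanced $\sigma'$. The omitted terms total at most $\sum_{h>\sqrt n}C^h/h!=o(1)$. So the success probability is at most $\exp(-(k-1)e^{-\xi})+o(1)$.

### Achievability

Use the sets $S_\sigma$ with $\gamma=\infty$ and any fixed $\varepsilon_0>\varepsilon^*(\infty)$. For balanced $\sigma$, let $d(A,\sigma)$ be the least size of a set $U$ such that $A$ agrees with some $X\in S_\sigma$ on $(V\setminus U)^2$. Rewiring one vertex changes $d$ by at most 1. Put $\Lambda=(1+(k-1)e^{-\varepsilon})^n$.

**Lemma 9.** For every graph $A$, we have $\sum_{[\sigma]}e^{-\varepsilon d(A,\sigma)}\le\Lambda+1/n$, where the sum is over balanced orbits.

*Proof.* Orbits with $d>2n\log k/L$ contribute at most $k^{-n/2}$ in total. If there are other orbits, let $\sigma^0$ minimise $d$, with witnesses $U_0$ and $X_0$.

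Consider an orbit with $d=d(A,\sigma)\le2n\log k/L$ and witnesses $U$ and $X$. Put $W=U\cup U_0$, so that $|W|\le2d$.

The matrices $X$ and $X_0$ agree on $(V\setminus W)^2$. On that block, $P_\sigma-P_{\sigma^0}$ has rank at most $2k$ and, by (S1), norm at most $2C_0\sqrt L$. The squares of its remaining entries sum to $O(L)$. Hence $\|P_\sigma-P_{\sigma^0}\|_F=O(\sqrt L)$. By Lemma 7, we may choose the representative so that $T=\{v:\sigma_v\ne\sigma^0_v\}$ satisfies $|T\cup W|\le\beta n$.

For $v\in T\setminus W$, (S2) gives
$$4\theta L\le L\|z_v(X,\sigma)-z_v(X_0,\sigma^0)\|_1\le X(v,T\cup W)+X_0(v,T\cup W).$$
Lemma 6 yields $|T\setminus W|\le C(|T\setminus W|+2d)/L$. After enlarging $C$,
$$|T\setminus W|\le Cd/L.\tag{14}$$

*Orbits with $d\le\theta L/7$.* By (14), $|T|\le3d$. For $v\notin U$, inequality (7) gives
$$L\|z_v(A,\sigma^0)-z_v(X,\sigma)\|_1\le d+6d\le\theta L.$$
By (6), $\sigma$ agrees outside $U$ with $\tau^*=\Psi_A(\sigma^0)$. Thus $d\ge h(\sigma,\tau^*)$. The labeling $\tau^*$ does not depend on $\sigma$, so these orbits contribute at most $\sum_\sigma e^{-\varepsilon h(\sigma,\tau^*)}=\Lambda$.

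*Orbits with $d>\theta L/7$.* By (14), $\sigma$ differs from $\sigma^0$ in at most $d+Cd/L\le2d$ places outside $U_0$, and $|U_0|\le d$. The number of orbits with a given $d$ is therefore at most
$$k^{3d}(en/d)^d(en)^{Cd/L}\le(C'n/d)^d.$$
Their total contribution is at most $\sum_{d>\theta L/7}(C'e^{-\xi}/d)^d=n^{-\omega(1)}$. ∎

Now output each balanced orbit with probability
$$(1-1/L)\,\Lambda^{-1}e^{-\varepsilon d(A,\sigma)},$$
and output $\bot$ otherwise. By Lemma 9 this is well defined, and $\bot$ has probability at least $1/(2L)\ge e^{-\varepsilon}$ on every input. So rewiring a vertex changes the probability of each output, including $\bot$, by a factor of at most $e^\varepsilon$.

By Lemma 5, the true orbit has $d=0$ whp. The success probability is therefore at least
$$\Lambda^{-1}-o(1)=\exp(-(k-1)e^{-\xi})-o(1).\qquad∎$$

We do not claim that this node-private mechanism runs in polynomial time on every input.

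## 8. Proof of Corollary 2

Fix $i\ne j$. Let $x^t$ be $\mu_i$ with coordinate $i$ multiplied by $e^{-t}$ and coordinate $j$ multiplied by $e^t$. Legendre duality gives
$$I_i(x)\ge\psi(t)-t(x_i-x_j),\quad\text{with equality at }x=x^t.\tag{15}$$
Also $x^t_i-x^t_j=\psi'(t)$.

Since $\max\psi=(\sqrt a-\sqrt b)^2/k>1$, we have $m>0$. Let $t_0$ attain $m$. Then $\psi'(t_0)=m>0$, so $t_0<\frac12\log(a/b)$ and $I_i(x^{t_0})=1$. By (15) at $t_0$, every $x\in K_i$ has $x_i-x_j\ge m$. By symmetry, every $y\in K_j$ has $y_j-y_i\ge m$.

On $[0,t_0]$ the function $\psi(t)+mt$ increases from $0$ to $1+2mt_0$. It therefore first equals 1 at some $t_1<t_0$. For $x\in K_i$ and $y\in K_j$, (15) gives
$$t_1\|x-y\|_1\ge t_1(x_i-x_j)+t_1m\ge\psi(t_1)-I_i(x)+t_1m=1-I_i(x).$$

Now take $x=x^{t_1}$, and let $y\in K_j$ be $x^{t_0}$ with coordinates $i$ and $j$ exchanged. Then $x_i,y_j\ge\sqrt{ab}/k\ge x_j,y_i$, and the other coordinates agree. Both inequalities become equalities, which also shows that $x\in K_i$. Hence $\varepsilon^*=t_1<\frac12\log(a/b)$. ∎
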